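\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Div}{{\rm div\,}}

\begin{document}

\title[Weakly form-bounded drifts and the threshold for uniqueness]{Non-local parabolic equations with weakly form-bounded time-inhomogeneous drift, and the threshold for uniqueness in law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Sobolev regularity theory of $\partial_t+(-\Delta)^{\alpha/2}+b\cdot\nabla$, $1<\alpha\le 2$, and the construction of its Feller process, from Morrey drifts to time-inhomogeneous weakly form-bounded drifts. We then determine exactly in which critical Morrey classes the smallness of the drift implies uniqueness in law among all weak solutions of the SDE. In particular, uniqueness fails for some arbitrarily small drifts in $C_tL_x^{d/(\alpha-1)}$, for both stable and Brownian noise.
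\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the parabolic equation
\begin{equation}\label{eq}
\lambda u+\partial_tu+Au+b\cdot\nabla u=f\quad\text{on }\R^{d+1},\qquad A:=(-\Delta)^{\frac\alpha2},
\end{equation}
and the stochastic differential equation (SDE)
\begin{equation}\label{sde}
X_t=x-\int_{t_0}^tb(s,X_s)ds+Z_t-Z_{t_0},\qquad t\ge t_0,
\end{equation}
where $Z$ is the L\'evy process with generator $-A$. We always assume $1<\alpha\le2$ and $d>\alpha$, and write
$$
a:=\alpha-1,\qquad\beta:=a/\alpha.
$$
A weak solution of \eqref{sde} is only required to satisfy $\int_{t_0}^T|b(s,X_s)|ds<\infty$ a.s.\ for every $T$.

Let $\|\cdot\|_{m,r}$ be the norm of $L^r(\R,L^m(\R^d))$ and let $C_\rho(t,x):=\,]t-\rho^\alpha,t+\rho^\alpha[\,\times B_\rho(x)$. The scaling-invariant Morrey norms of the drift are
\begin{equation}\label{morrey}
[b]_{m,r}:=\sup_{\rho>0,\,z\in\R^{d+1}}\rho^{\,a-\frac dm-\frac\alpha r}\|b\one_{C_\rho(z)}\|_{m,r},\qquad 1<m,r\le\infty.
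\end{equation}
Up to constants, they increase with $m$ and $r$. The condition $|b|^{1/(\alpha-1)}\in E_q$ of \cite{K,KY} means $[b]_{m,m}<\infty$ with $q=am$. The results closest to ours are the following.

\smallskip

1) For $\alpha<2$, Kinzebulatov \cite{K} obtained Sobolev regularity for \eqref{eq} and a Feller evolution family when the unbounded part of $b$ has small norm $[\,\cdot\,]_{m,m}$ for some $m>1/a$. For the same drifts, Kinzebulatov and Yue \cite{KY} proved weak existence for \eqref{sde} and \emph{conditional} uniqueness, that is, uniqueness among solutions satisfying occupation time bounds. The Brownian case is in \cite{K2}.

2) For $b=b(x)$, Kinzebulatov and Madou \cite{KM} treated the larger class of weakly form-bounded drifts. It contains the Kato class, where uniqueness in law is known \cite{CW}. Their method uses the symmetry of $A$. Its extension to time-inhomogeneous drifts is left open in \cite{K}; see also the introduction of \cite{KY}.

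3) For $\alpha=2$, Krylov \cite{Kr} proved unconditional uniqueness, even with VMO diffusion coefficients, when $[b]_{m,r}$ is small, $\frac dm+\frac1r\le1$ and $m\ge r$. For $m<r$ he uses the larger norm with the opposite order of integration. R\"ockner and Zhao \cite{RZ} proved conditional uniqueness in critical Lebesgue classes, including $C_tL^d_x$.

4) For $\alpha=2$, L\"u and R\"ockner \cite{LR} proved non-uniqueness in law for divergence-free drifts in $L^r_tL^m_x\cap C_tL^s_x$, where $\frac dm+\frac1r>1$ and $s<d$. These spaces are supercritical. For strong solvability and its failure at the critical endpoint, see Luo and Zhao \cite{LZ}.

\smallskip

We address two questions: how far the theory of \cite{K} extends, and whether the word ``conditional'' can be removed.

\medskip

\noindent\textbf{Assumption on $b$.} We say that $b$ is \emph{weakly form-bounded}, and write $b\in\mathbf F_\delta$, if for some $\lambda>0$
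\begin{equation}\label{wfb}
\big\||b|^{\frac12}(\lambda+\partial_t+A)^{-\frac\beta2}\big\|^2_{L^2(\R^{d+1})\to L^2(\R^{d+1})}\le\delta.
\end{equation}
Equivalently, $\int|b|\varphi^2\le\delta\int|\lambda+i\tau+|\xi|^\alpha|^\beta|\hat\varphi|^2d\tau d\xi$ for all $\varphi\in L^2$. So the condition survives time reversal and increasing $\lambda$. This class contains the class of \cite{KM}. By Proposition \ref{prop1} it also contains every drift
\begin{equation}\label{split}
b=b_{\mathfrak s}+b_{\mathfrak b},\qquad [b_{\mathfrak s}]_{m,m}<\infty\text{ for some }m>1,\qquad b_{\mathfrak b}\in L^\infty,
\end{equation}
with $\delta\le C[b_{\mathfrak s}]_{m,m}+\lambda^{-\beta}\|b_{\mathfrak b}\|_\infty$. For instance, it admits $|b|=\kappa|t|^{-\beta}+V(x)$, where $V$ is a Kato class function that lies in no $L^{1+\varepsilon}_{\rm loc}$. Such a drift belongs to neither of the classes in 1) and 2).

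\medskip

\textbf{a}) Theorems \ref{thm1} and \ref{thm2} give Sobolev regularity, the Feller evolution family, weak existence and conditional uniqueness for $b\in\mathbf F_\delta$, under an explicit bound on $\delta$. Weak form-boundedness is necessary for the Adams--Krylov inequalities on which \cite{K} rests.

\smallskip

\textbf{b}) Theorems \ref{thm3} and \ref{thm4} answer the second question for all $1<m,r\le\infty$:
\emph{smallness of $[b]_{m,r}$ implies uniqueness in law among all weak solutions if and only if}
\begin{equation}\label{U}\tag{U}
\frac dm+\frac{\alpha-1}r\le\alpha-1\qquad\text{and}\qquad m>\frac d{\alpha-1}.
\end{equation}
On the scale $E_q$ of \cite{K,KY} this reads $q\ge d+\alpha-1$. Thus the uniqueness statements of \cite{KY,K2,RZ} cannot be made unconditional in their full generality. Uniqueness fails even for some time-homogeneous drifts of arbitrarily small form-bound.

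\medskip

There are three ingredients. The first is a Stroock--Varopoulos inequality for a fractional power of the parabolic operator. This operator is not symmetric, but it is sectorial, and that suffices. The second is an endpoint Aleksandrov--Krylov estimate for a stable process with an arbitrary integrable drift. The third is a convex integration scheme in which mass is carried by small, fast-moving blobs.

We do not find the optimal value of $\delta$. Nor do we decide unconditional uniqueness within the subclass of time-homogeneous drifts when $\frac{d-1}a\le m\le\frac da$.

\subsection*{Notations}

We write $L^p=L^p(\R^{d+1})$, $\langle f,h\rangle=\int fh$, $p^\ast=\max(p,p')$ and $b^{1/p}=b|b|^{-1+1/p}$. The average of $f$ over a set $C$ is $\langle f\rangle_C$, and $C_\infty$ denotes continuous functions vanishing at infinity. The cylinders $C_\rho$ are the balls of the metric given by $|(t,x)|_\alpha=\max(|t|^{1/\alpha},|x|)$. Let $\one_n$ be the indicator of $\{|t|,|x|,|b|\le n\}$, and $b_n:=\one_nb$.

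The kernel $q_t(x)=t^{-d/\alpha}q_1(t^{-1/\alpha}x)$ of $e^{-tA}$ is smooth, positive and radial. For $0<s<1$,
\begin{equation}\label{heat}
q_t\le\frac{Ct}{(t^{1/\alpha}+|x|)^{d+\alpha}},\qquad q_t+(t^{\frac1\alpha}+|x|)|\nabla q_t|\le Cq_{2t},\qquad(1+|x|)|\nabla q_1|\le C_sq_1^{1-s}
\end{equation}
(see \cite{BJ} for $\alpha<2$). Put
$$
G^s:=(\lambda+\partial_t+A)^{-s},\qquad K^s:=(\lambda+\partial_t+2A)^{-s},\qquad G:=G^1.
$$
For $s>0$ the convolution kernel of $G^s$ is $\one_{t>0}\Gamma(s)^{-1}t^{s-1}e^{-\lambda t}q_t(x)$, and that of $K^s$ has $q_{2t}$ in place of $q_t$. Let $g$ be the kernel of $G$. By \eqref{heat}, with $c_\ast:=\Gamma(\beta)\sup(|\nabla q_1|/q_2)$,
\begin{equation}\label{dom}
|G^sf|\le CK^s|f|,\qquad|\nabla G^{\frac1\alpha+s}f|\le C_sK^s|f|,\qquad|\nabla g|\ast|f|\le c_\ast K^\beta|f|.
\end{equation}
For $s\in\R$ let $\mathbb H^s_p:=G^sL^p$; this is the space $\mathbb W^{2s,p}_\alpha$ of \cite{K}. If $p>d+1$, the kernel of $G^{1-\beta/p'}$ is in $L^{p'}$, so
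\begin{equation}\label{sob}
G^{1-\beta/p'}:L^p\to C_\infty(\R^{d+1})\quad\text{is bounded}.
\end{equation}

\section{Parabolic equation on $\R^{d+1}$}

By a solution of \eqref{eq} we mean a function $u$ such that $u$, $\nabla u$ and $b^{1/p}\cdot\nabla u$ are in $L^p$ and $u=Gf-G(b\cdot\nabla u)$. Here $\lambda$ is any number for which \eqref{wfb} holds.

\begin{theorem}\label{thm1}
Let $1<p<\infty$ and $b\in\mathbf F_\delta$ with $c_\ast p^\ast\delta<1$. Fix $s\in\,]\frac\beta p,\beta[$ and $\sigma\in\,]\frac\beta{p'},\beta[$. The endpoint $s=\frac\beta p$ is also allowed if $p\le2$, and the endpoint $\sigma=\frac\beta{p'}$ if $p\ge2$. Both are allowed for every $p$ if $b$ is of the form \eqref{split}.

{\rm(i)} The operators
$$
R_p:=b^{\frac1p}\cdot\nabla G^{\frac1\alpha+s},\qquad Q_p:=G^\sigma|b|^{\frac1{p'}},\qquad T_p:=b^{\frac1p}\cdot\nabla G|b|^{\frac1{p'}}
$$
are bounded on $L^p$, and $\|T_p\|_{p\to p}\le c_\ast p^\ast\delta$.

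{\rm(ii)} For every $f\in\mathbb H_p^{s-\beta}$, equation \eqref{eq} has exactly one solution, namely
\begin{equation}\label{repr}
u=Gf-G^{1-\sigma}Q_p(1+T_p)^{-1}R_pG^{\beta-s}f,\qquad\text{and}\quad\|u\|_{\mathbb H_p^{1-\sigma}}\le C\|f\|_{\mathbb H_p^{s-\beta}}.
\end{equation}

{\rm(iii)} If $f_n\to f$ in $\mathbb H_p^{s-\beta}$, the solutions corresponding to $(b_n,f_n)$ converge to $u$ in $\mathbb H_p^{1-\sigma}$. If $p>d+1$, then $u\in C_\infty(\R^{d+1})$ and the convergence is uniform.
\end{theorem}

\begin{remark}
The two endpoints give the spaces of \cite[Theorem 1]{K}. So for Morrey drifts we get the same regularity with $m>1$ in place of $m>\frac1{\alpha-1}$. For general $b\in\mathbf F_\delta$ and $p\ge2$, the solution still has the full regularity found in \cite{K}.
\end{remark}

The theorem follows from the next proposition. Its first two parts supply, for the class $\mathbf F_\delta$, operator bounds of the kind that \cite{KY} singles out as hypotheses.

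\begin{proposition}\label{prop1}
Let $V\ge0$ and $1<p<\infty$. The following hold, and they also hold with time reversed.

{\rm(i)} If $V\in\mathbf F_\delta$, then $\|V^{1/p}K^\beta V^{1/p'}\|_{p\to p}\le p^\ast\delta$.

{\rm(ii)} If $V\in\mathbf F_\delta$, then $V^{1/p}K^s$ is bounded on $L^p$ for $s>\beta/p$, and for $s=\beta/p$ when $p\le2$.

{\rm(iii)} If $1<m<\infty$, then $\|V^{1/p}K^{\beta/p}\|^p_{p\to p}\le C_{d,\alpha,p,m}[V]_{m,m}$.

{\rm(iv)} If $V^{1/p}G^{\beta/p}$ is bounded on $L^p$ and $p\ge2$, then $V\in\mathbf F_\delta$ for some $\delta<\infty$.
\end{proposition}

The proof in \cite{K} uses the boundedness in (iv), up to time reversal, for both $p$ and $p'$. By (iv), it cannot apply outside the weakly form-bounded class.

\section{Feller evolution family}

Let $\mu(t)$ be the law of $X_t$ for a weak solution with $\E\int_{t_0}^T|b(t,X_t)|dt<\infty$ for all $T$. It\^o's formula for $e^{-(t-s)A}\varphi(X_s)$, $\varphi\in C_c^\infty$, gives
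\begin{equation}\label{mild}
\mu(t)=q_{t-t_0}\ast\mu(t_0)+\int_{t_0}^t\nabla q_{t-s}\ast(b\mu)(s)\,ds.
\end{equation}
Since $\|\nabla q_t\|_1=Ct^{-1/\alpha}$, the measure $\mu(t)$ has a density $\mu(t,x)$ for a.e.\ $t$. Switching the drift off at stopping times shows that every weak solution has such a density. We call a weak solution \emph{$p$-regular} if $\int_{t_0}^T\int|b|\mu^{p'}<\infty$ for all $T$. Equivalently, it satisfies the Krylov bound
$$
\E\int_{t_0}^T|bh|(t,X_t)dt\le C_T\||b|^{\frac1p}h\|_p\quad\text{for all Borel }h.
$$

\begin{theorem}\label{thm2}
Let $p>d+1$ and $b\in\mathbf F_\delta$ with $c_\ast p\delta<1$.

{\rm(i)} For every $(t_0,x)$, SDE \eqref{sde} has a $p$-regular weak solution, and all $p$-regular weak solutions have the same law. Moreover, $\sup_{t_0,x}\E_{t_0,x}\int_{t_0}^{t_0+T}|b(t,X_t)|dt<\infty$ for all $T$.

{\rm(ii)} The operators $P^{t_0,t_1}\varphi(x):=\E_{t_0,x}\varphi(X_{t_1})$ form a backward Feller evolution family on $C_\infty(\R^d)$. It is the strong limit, locally uniformly in $t_0\le t_1$, of the families corresponding to $b_n$.
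\end{theorem}

A \emph{probability solution} of the forward equation is a family of probability densities $\mu(t,\cdot)$ with $b\mu\in L^1([t_0,T]\times\R^d)$ for all $T$, which satisfies \eqref{mild} for a given initial law. Equivalently, $\partial_t\mu+A\mu=\Div(b\mu)$ in distributions, with that initial law. By Lemma \ref{super} in the appendix, every probability solution is the family of marginals of a weak solution.

\section{Uniqueness and non-uniqueness in law}

\begin{theorem}\label{thm3}
Let $1<m,r\le\infty$ satisfy \eqref{U}. There is $\kappa=\kappa(d,\alpha,m,r)>0$ with the following property. If $b=b_{\mathfrak s}+b_{\mathfrak b}$, where $[b_{\mathfrak s}]_{m,r}\le\kappa$ and $b_{\mathfrak b}\in L^\infty$, then for every $(t_0,x)$ SDE \eqref{sde} has a weak solution, and all its weak solutions have the same law.
\end{theorem}

\begin{theorem}\label{thm4}
Let $\kappa>0$.

{\rm(i)} Let $1<m,r\le\infty$ violate \eqref{U}. There is $b\in C(\R,L^{d/a}(\R^d))$, vanishing for $t\notin[1,2]$, with
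$$
\|b\|_{d/a,\infty}+[b]_{m,r}\le\kappa,
$$
such that for $t_0=0$ and every $x\in\R^d$, SDE \eqref{sde} has two weak solutions with different laws.

{\rm(ii)} Let $1<m<\frac{d-1}a$. There is $b=b(x)$ with $[b]_{m,\infty}\le\kappa$ such that \eqref{sde} has two weak solutions with different laws for every $x$ in a set of positive measure.
\end{theorem}

\begin{remark}
Consider the critical Lebesgue classes $\|b\|_{m,r}<\infty$, $\frac dm+\frac\alpha r=\alpha-1$. If $r<\infty$, then \eqref{U} holds and $b_{\mathfrak s}$ can be chosen arbitrarily small. So uniqueness in law is unconditional on the whole critical line except at $r=\infty$, where it fails.
\end{remark}

The proof of Theorem \ref{thm3} rests on the following estimate. Let $\Sigma$ be the set of pairs $(m,r)$ with $1<r<\infty$ and $\frac dm+\frac ar=a$.

\begin{proposition}\label{prop2}
Let $(m,r)\in\Sigma$ and $X_t=X_0+\int_0^t\xi_sds+Z_t$, where $X_0$ is $\mathcal F_0$-measurable and $\xi$ is progressively measurable. Then for all $T>0$ and Borel $f\ge0$,
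$$
\E\int_0^Tf(t,X_t)dt\le C_{d,\alpha,r}\Big(T^{\frac1\alpha}+\E\int_0^T|\xi_t|dt\Big)^{\frac1{r'}}\|f\|_{m,r}.
$$
\end{proposition}

For $\alpha=2$ and $m\ge r$ this is a case of Krylov's parabolic Aleksandrov estimate, as used in \cite{Kr}. Our proof does not use the Monge--Amp\`ere equation.

\section{Proof of Proposition \ref{prop1}}

Step 1. Let $\Lambda:=(\lambda+\partial_t+2A)^\beta$ in $L^p$ and $V\in\mathbf F_\delta$. We claim that
\begin{equation}\label{SV}
\langle V,u^p\rangle\le p^\ast\delta\,\langle\Lambda u,u^{p-1}\rangle,\qquad0\le u\in D(\Lambda).
\end{equation}
We use a convexity argument known for non-reversible Markov chains \cite{DS}. By subordination, $e^{-h\Lambda}$ is convolution with a positive measure of mass $e^{-h\lambda^\beta}$. Its symbol is $e^{-h\ell^\beta}$, where $\ell=\lambda+i\tau+2|\xi|^\alpha$. For $x,y\ge0$, Young's inequality gives
$$
x^{p-1}y\le\frac2{p^\ast}(xy)^{\frac p2}+\Big(1-\frac2{p^\ast}\Big)\cdot\begin{cases}x^p,&p\ge2,\\y^p,&p<2.\end{cases}
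$$
Hence, with $v=u^{p/2}$,
$$
\langle u-e^{-h\Lambda}u,u^{p-1}\rangle\ge\frac2{p^\ast}\langle v-e^{-h\Lambda}v,v\rangle=\frac2{p^\ast}\int\big(1-{\rm Re}\,e^{-h\ell^\beta}\big)|\hat v|^2.
$$
Divide by $h$, let $h\downarrow0$ and apply Fatou's lemma. Since $\beta\le\frac12$, we have ${\rm Re}\,\ell^\beta\ge\frac12|\lambda+i\tau+|\xi|^\alpha|^\beta$. So \eqref{wfb} yields \eqref{SV}.

\smallskip

Step 2. We can now argue as in the elliptic case \cite{KM}. For bounded $V$ and $f\ge0$, take $u=K^\beta V^{1/p'}f$ in \eqref{SV}. H\"older's inequality gives $\langle V,u^p\rangle\le p^\ast\delta\|f\|_p\langle V,u^p\rangle^{1/p'}$, which is (i). General $V$ follows by monotone convergence.

Taking $u=(\eta+\Lambda)^{-1}f$, $\eta>0$, gives $\|V^{1/p}(\eta+\Lambda)^{-1}\|_{p\to p}\le(p^\ast\delta)^{1/p}(\eta+\lambda^\beta)^{-1/p'}$. Insert this in
$$
K^{\beta\theta}=\frac{\sin\pi\theta}\pi\int_0^\infty\eta^{-\theta}(\eta+\Lambda)^{-1}d\eta,\qquad\tfrac1p<\theta<1.
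$$
The integral converges. Since every $K^s$, $s\ge0$, is bounded on $L^p$, we get (ii) for all $s>\beta/p$.

\smallskip

Step 3. Let $\mathcal M$ be the uncentered maximal operator over all products of an interval and a ball. It is dominated by a composition of two Hardy--Littlewood operators, so it is bounded on $L^p$. We claim that for $f\ge0$, $s>0$ and $0<\theta\le1$,
\begin{equation}\label{conc}
(K^sf)^\theta\le CK^{s\theta}\big((\mathcal Mf)^\theta\big),\qquad\text{and the same with $G$ in place of $K$}.
\end{equation}
It suffices to check this at the origin. For $\tau\in2^{\mathbb Z}$, let $M_\tau$ be the infimum of $\mathcal Mf$ over $[-2\tau,0]\times B_{\tau^{1/\alpha}}$. By \eqref{heat}, the times $-t\in[\tau,2\tau]$ contribute to $K^sf(0)$ at most
$$
C\tau^{s-1-\frac d\alpha}e^{-\lambda\tau}\sum_{j\ge0}2^{-j(d+\alpha)}\int_{-2\tau}^0\int_{|y|<2^j\tau^{1/\alpha}}f\le C\tau^se^{-\lambda\tau}M_\tau.
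$$
The region $-t\in[\theta\tau/2,\theta\tau]$, $|y|<\tau^{1/\alpha}$, contributes at least $c(\tau^se^{-\lambda\tau}M_\tau)^\theta$ to $K^{s\theta}((\mathcal Mf)^\theta)(0)$. These regions do not overlap and $x\mapsto x^\theta$ is subadditive, so \eqref{conc} follows.

For $p\le2$, take $s=\beta/p$ and $\theta=p/2$:
$$
\langle V,(K^{\beta/p}f)^p\rangle\le C\big\|V^{\frac12}K^{\frac\beta2}(\mathcal Mf)^{\frac p2}\big\|_2^2\le C\delta\|f\|_p^p.
$$
This completes (ii). Under the hypothesis of (iv), take $s=\beta/2$ and $\theta=2/p$:
$$
\langle V,(G^{\beta/2}f)^2\rangle\le C\big\|V^{\frac1p}G^{\frac\beta p}(\mathcal Mf)^{\frac2p}\big\|_p^p\le C\|f\|_2^2.
$$

Step 4. We prove (iii) by the $A_1$-weight method of \cite{CF}; compare \cite{K,Kr2}. Let $0<\kappa:=[V]_{m,m}<\infty$ and $W(z):=\sup_R\langle V^m\rangle_{C_R(z)}^{1/m}$. Split $V$ into its parts inside and outside $C_{2\rho}(z)$, and apply Kolmogorov's inequality to the maximal function of the first part. For $0<\theta<m$ this gives
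$$
\langle W^\theta\rangle_{C_\rho(z)}\le C\sup_{R\ge\rho}\langle V^m\rangle_{C_R(z)}^{\theta/m}\le C\min\big(W(z),\kappa\rho^{-a}\big)^\theta.
$$
In particular $V\le W<\infty$ a.e. Let $I$ be convolution with $|z|_\alpha^{a/p-d-\alpha}$. Then $K^{\beta/p}f\le CIf$ for $f\ge0$, and
$$
IW^\theta\le C\int_0^\infty\rho^{\frac ap-1}\min(W,\kappa\rho^{-a})^\theta d\rho=C\kappa^{\frac1p}W^{\theta-\frac1p},\qquad\tfrac1p<\theta<m.
$$
Choose $\theta\in\,]\frac1p,1[$ with $\theta_1:=1+(\theta-\frac1p)(p-1)<m$. By H\"older's inequality, $(If)^p\le I(f^pW^{-\theta(p-1)})(IW^\theta)^{p-1}$. Since $I$ is symmetric,
$$
\langle W,(If)^p\rangle\le C\kappa^{\frac1{p'}}\langle f^pW^{-\theta(p-1)},IW^{\theta_1}\rangle\le C\kappa\|f\|_p^p.
$$
This is (iii). \hfill\qed

\section{Proof of Theorem \ref{thm1}}

Assertion (i) follows from \eqref{dom} and Proposition \ref{prop1}. For $Q_p$ we apply the proposition to the adjoint, with exponent $p'$ and time reversed.

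If $u$ is a solution, then $h:=b^{1/p}\cdot\nabla u\in L^p$ satisfies
$$
u=Gf-G^{1-\sigma}Q_ph,\qquad h=R_pG^{\beta-s}f-T_ph.
$$
Since $\|T_p\|_{p\to p}<1$, this forces \eqref{repr}. Conversely, define $h$ and then $u$ by these identities. As $\frac1\alpha+s\ge1-\sigma>\frac1\alpha$, we get the norm bound in \eqref{repr} and $\nabla u\in L^p$. Also $b^{1/p}\cdot\nabla u=h$, so $u$ is a solution.

Replacing $b$ by $b_n$ replaces the three operators by $\one_nR_p$, $Q_p\one_n$ and $\one_nT_p\one_n$. These converge strongly and obey the same bounds. This gives the convergence in (iii). For the last assertion take $\sigma=\beta/p'$ and use \eqref{sob}. \hfill\qed

\section{Proof of Theorem \ref{thm2}}

Put $V=|b|$, $z=(t_0,x)$, $g_z=g(\cdot-z)$ and $\mathcal L=L^{p'}(V\,dt\,dy)$. Testing \eqref{wfb} on rescaled bump functions gives
\begin{equation}\label{growth}
\int_{C_\rho}V\le C\rho^{d+1}\quad\text{for all cylinders of radius }\rho\le1.
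\end{equation}

Step 1 (a majorant). Let $\mathcal S\nu:=|\nabla g|\ast(V\nu)$. By Proposition \ref{prop1}(i), $\|\mathcal S\|_{\mathcal L\to\mathcal L}\le c_\ast p\delta<1$. As in \cite{KM,KY}, we use a polynomial weight. Let $\omega(y)=1+\epsilon|y-x|$. Since $\omega(y)\le\omega(y')(1+\epsilon|y-y'|)$, \eqref{heat} gives
$$
\omega\,\mathcal S\nu\le(c_\ast K^\beta+C\epsilon K^1)(V\omega\nu),\qquad\nu\ge0.
$$
The operator $V^{1/p'}K^1V^{1/p}=(V^{1/p'}K^\beta)K^{1-2\beta}(K^\beta V^{1/p})$ is bounded on $L^{p'}$ by Proposition \ref{prop1}(ii). So for a small fixed $\epsilon$, $\mathcal S$ is also a strict contraction for the norm $\|\omega\,\cdot\|_{\mathcal L}$.

On $C_1(z)$ we have $\omega g_z\le C|\cdot-z|_\alpha^{-d}$. Outside it, $\omega g_z\le Ce^{-\lambda|t-t_0|/2}(1+|y-x|)^{-d-a}$. Since $dp'<d+1$, \eqref{growth} gives $\|\omega g_z\|_{\mathcal L}\le C$. Therefore $\bar\nu:=\sum_{j\ge0}\mathcal S^jg_z$ satisfies $\|\omega\bar\nu\|_{\mathcal L}\le C$. By \eqref{growth} and $p>d$, the function $V\omega^{-p}$ is integrable on strips $[t_0,t_0+T]\times\R^d$. H\"older's inequality and the identity $\bar\nu=g_z+\mathcal S\bar\nu$ now yield
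\begin{equation}\label{maj}
\int_{t_0}^{t_0+T}\!\!\int(1+V)\bar\nu\le C_T,\quad\text{uniformly in }z.
\end{equation}

Step 2 (existence). For the bounded drift $b_n$, weak existence and uniqueness in law hold (see \cite{J}; for $\alpha=2$ use Girsanov's theorem). Let $\mu_n$ be the density of the solution. By \eqref{mild}, $\nu_n:=e^{-\lambda(t-t_0)}\mu_n$ solves $\nu_n=g_z+\nabla g\ast(b_n\nu_n)$. This is a weakly singular Volterra equation, so $\nu_n$ is the sum of its iteration series. The $j$th term is dominated by $\mathcal S^jg_z$. By dominated convergence, $\nu_n\to\nu$ a.e., where
\begin{equation}\label{nu}
\nu=g_z+\nabla g\ast(b\nu),\qquad0\le\nu\le\bar\nu.
\end{equation}
By \eqref{maj}, the convergence also holds in $L^1$ on strips, and $\mu:=e^{\lambda(t-t_0)}\nu$ is a probability solution. Lemma \ref{super} gives a weak solution with these marginals. It is $p$-regular because $\bar\nu\in\mathcal L$, and \eqref{maj} gives the bound in (i).

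\smallskip

Step 3 (uniqueness). Formula \eqref{mild} holds for every $p$-regular solution, because $\nabla e^{-tA}\varphi=O((1+|y|)^{-d-\alpha})$ for bounded $t$. Suppose that two $p$-regular solutions have the same joint law at times $t_0<\dots<t_j$. Let $\Psi\in[0,1]$ be a Borel function of the positions at these times. For $t>t_j$, the two families of measures $\E[\Psi;X_t\in\cdot\,]$ satisfy \eqref{mild} with the same datum at time $t_j$. Let $\eta$ be the difference of their densities, multiplied by $e^{-\lambda t}\one_{t_j<t<T}$. Then $\eta\in\mathcal L$ and $|\eta|\le\mathcal S|\eta|$. Hence $V\eta=0$, and then $\eta=0$. By right-continuity and induction on $j$, all finite-dimensional distributions agree.

\smallskip

Step 4 (Feller property). Let $\check G$ and $\check T_p$ be $G$ and $T_p$ with $-\partial_t$ in place of $\partial_t$. Pairing \eqref{nu} with $V^{1/p'}h$, $h\in L^p$, gives $\langle V^{1/p'}(1+\check T_p)h,\nu\rangle=\check GV^{1/p'}h(z)$. Let $\varphi\in C_c^\infty(\R^d)$ and $-T\le t_0\le t_1\le T$. By \eqref{mild},
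\begin{gather*}
P^{t_0,t_1}\varphi(x)=e^{-(t_1-t_0)A}\varphi(x)-e^{-\lambda t_0}\big[\check GV^{\frac1{p'}}(1+\check T_p)^{-1}h_{t_1}\big](t_0,x),\\
h_{t_1}:=\one_{[-T,t_1]}(t)\,e^{\lambda t}\,b^{\frac1p}\cdot\nabla e^{-(t_1-t)A}\varphi.
\end{gather*}
By \eqref{growth}, the map $t_1\mapsto h_{t_1}\in L^p$ is continuous. By Theorem \ref{thm1}(i) and \eqref{sob}, $\check GV^{1/p'}$ is bounded from $L^p$ to $C_\infty(\R^{d+1})$. So $(t_0,t_1)\mapsto P^{t_0,t_1}\varphi\in C_\infty(\R^d)$ is continuous.

The same formula holds for $b_n$, with $\one_n\check T_p\one_n$ and $\one_nh_{t_1}$. It shows that $P_n^{t_0,t_1}\varphi\to P^{t_0,t_1}\varphi$ uniformly in $x,t_0,t_1$. All these operators are positive contractions, so both facts extend to $\varphi\in C_\infty(\R^d)$. The Chapman--Kolmogorov identity passes to the limit. \hfill\qed

\section{Proof of Proposition \ref{prop2}}

Note that $m>d/a\ge d\ge2$, so $s:=m'-1\in\,]0,1[$. Also $dr'/m=a$.

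\begin{lemma}\label{lip}
Let $\mu$ be a probability measure on $\R^d$ and $u_\tau=q_\tau\ast\mu$. Then for every $x$,
$$
\int_0^\infty\|u_\tau\|_{m'}^{r'-m'}\,\big|\nabla q_\tau\ast u_\tau^{s}(x)\big|\,d\tau\le C_{d,\alpha,r}.
$$
\end{lemma}

\begin{proof}
We may take $x=0$. Put $\tau=\rho^\alpha$ and $h_\rho(y)=\int q_1(y-y'/\rho)\mu(dy')$, so that $u_\tau(\rho y)=\rho^{-d}h_\rho(y)$. The integral becomes
\begin{equation}\label{resc}
\alpha\int_0^\infty\|h_\rho\|_{m'}^{r'-m'}\,\Big|\int h_\rho^s\,\nabla q_1\,dy\Big|\,\frac{d\rho}\rho.
\end{equation}
Let $\omega(y)=(1+|y|)^{-1}$ and $n(\rho)=\int\omega(y/\rho)\mu(dy)$. Then $0<n\le1$, and
$$
\rho n'(\rho)=\int\frac{|y/\rho|}{(1+|y/\rho|)^2}\,\mu(dy)\ge0.
$$
Since $q_1$ has a finite first moment, $c\,\omega\le\omega\ast q_1\le C\omega$. Consequently
$$
\int\omega(y)\,|q_1(y-v)-\omega(v)q_1(y)|\,dy\le\frac{C|v|}{(1+|v|)^2},\qquad v\in\R^d.
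$$
Indeed, the left-hand side is at most $|v|(\|\nabla q_1\|_1+1)$, and also at most $C\omega(v)$. Integrating against $\mu$ gives $\int\omega|h_\rho-nq_1|\le C\rho n'$.

By symmetry, $\int q_1^s\nabla q_1=0$. We use the inequality $|x^s-y^s|\le y^{s-1}|x-y|$ for $x,y>0$, and the last bound in \eqref{heat}:
$$
\Big|\int h_\rho^s\nabla q_1\Big|\le n^{s-1}\int|\nabla q_1|\,q_1^{s-1}|h_\rho-nq_1|\le Cn^{m'-2}\rho n'.
$$
Finally, $\|h_\rho\|_{m'}\le\|q_1\|_{m'}$. In the other direction, $\|h_\rho\|_{m'}\|\omega\|_m\ge\int h_\rho\omega\ge cn$, and $\|\omega\|_m<\infty$ because $m>d$. So \eqref{resc} is at most
$$
C\int_0^\infty n^{\min(m',r')-2}\,n'\,d\rho\le\frac C{\min(m',r')-1}.\qedhere
$$
\end{proof}

We may assume that $Y:=\E\int_0^T|\xi_t|dt<\infty$. Let $\mu_t$ be the law of $X_t$ and $F_t:=\E[\xi_t;X_t\in\cdot\,]$. Put $u(t,\tau)=q_\tau\ast\mu_t$ and $H(t,\tau)=\|u(t,\tau)\|_{m'}^{r'}$. By It\^o's formula, for $\tau>0$ the map $t\mapsto u\in L^{m'}(\R^d)$ is absolutely continuous, with $\partial_tu=\partial_\tau u-\nabla q_\tau\ast F_t$. Hence
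$$
|\partial_tH-\partial_\tau H|\le r'\|u\|_{m'}^{r'-m'}\int|\nabla q_\tau\ast u^s|\,d|F_t|.
$$
Integrate over $0<t<T$, $\epsilon<\tau<T$, and apply Lemma \ref{lip}:
$$
\int_0^TH(t,\epsilon)dt\le\int_0^TH(t,T)dt+\int_\epsilon^TH(0,\tau)d\tau+CY.
$$
Since $H(t,\tau)\le\|q_\tau\|_{m'}^{r'}=C\tau^{-\beta}$, the right-hand side is at most $C(T^{1/\alpha}+Y)$. Letting $\epsilon\downarrow0$, we see that $\mu_t(dx)dt$ has a density on $[0,T]\times\R^d$ with $\|\mu\|_{m',r'}^{r'}\le C(T^{1/\alpha}+Y)$. \hfill\qed

\section{Proof of Theorem \ref{thm3}}

By \eqref{U}, we can decrease $m$ and $r$ so that $(m,r)\in\Sigma$. Take $t_0=0$ and let $X$ be any weak solution, with density $\mu$ extended by zero to $t<0$. We show that, for small $\kappa$, $X$ is $p$-regular with some $p=p(d,\alpha,m,r)>d+1$. This proves the theorem: $b$ is of the form \eqref{split} with exponent $\min(m,r)$, so Theorem \ref{thm2} applies with this $p$ once $\kappa$ is small and $\lambda$ is large. The passage from an Aleksandrov estimate to a reverse H\"older inequality follows an idea of Fabes and Stroock \cite{FS}; compare \cite{Kr}.

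Choose $\rho_0\le1$, depending on $\kappa$ and $\|b_{\mathfrak b}\|_\infty$, so that
\begin{equation}\label{loc}
\|b\one_{C_{2\rho}}\|_{m,r}\le C\kappa\rho^{1/r}\quad\text{for all cylinders with }\rho\le\rho_0.
\end{equation}
The constants in Steps 1 and 2 do not depend on $\rho_0$, $\kappa$ or $X$.

\smallskip

Step 1. Fix concentric cylinders $C_\rho\subset C_{2\rho}$ with $\rho\le\rho_0$. Let $s$ be a deterministic time, and let $\E'$ denote expectation conditioned on an event of $\mathcal F_s$ on which $(s,X_s)\in C_\rho$. Let $\tau$ be the first time after $s$ at which $(t,X_t)\notin C_{2\rho}$. Then $\tau-s\le8\rho^\alpha$.

Let $\tau^N$ be the minimum of $\tau$ and the time at which $\int_s^t|b(t',X_{t'})|dt'$ reaches $N$. Put $Y=\E'\int_s^{\tau^N}|b(t,X_t)|dt\le N$. Apply Proposition \ref{prop2} with $f=|b|\one_{C_{2\rho}}$ to the process whose drift is switched off at $\tau^N$. By \eqref{loc},
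$$
Y\le C\kappa\rho^{1/r}(\rho+Y)^{1/r'}\le C\kappa(\rho+Y).
$$
For small $\kappa$ we absorb $Y$ and let $N\to\infty$, obtaining $\E'\int_s^\tau|b(t,X_t)|dt\le C\kappa\rho$.

If $\kappa$ and $c$ are small, then with conditional probability at least $\frac12$ both $\int_s^\tau|b(t,X_t)|dt$ and $\sup_{t\le c\rho^\alpha}|Z_{s+t}-Z_s|$ are less than $\rho/2$. On that event $\tau-s\ge c\rho^\alpha$. So Proposition \ref{prop2} gives, for every $(m_1,r_1)\in\Sigma$ and $f\ge0$,
\begin{equation}\label{exc}
\E'\int_s^\tau f(t,X_t)dt\le C\rho^{1/r_1'}\|f\|_{m_1,r_1}\le C\rho^{1/r_1'-\alpha}\|f\|_{m_1,r_1}\,\E'(\tau-s).
\end{equation}

Step 2. Fix $n$ and put $\tau_0=0$. Let $\sigma_j$ be the first time $t\in2^{-n}\mathbb Z$, $t\ge\tau_{j-1}$, with $(t,X_t)\in C_\rho$. Let $\tau_j$ be the next exit time from $C_{2\rho}$. Apply \eqref{exc} on each event $\{\sigma_j=s\}$ and sum:
$$
\E\sum_j\int_{\sigma_j}^{\tau_j}f(t,X_t)dt\le C\rho^{1/r_1'-\alpha}\|f\|_{m_1,r_1}\int_{C_{2\rho}}\mu.
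$$
Every continuity time $t>0$ of $X$ with $(t,X_t)\in C_\rho$ lies in $\bigcup_j[\sigma_j,\tau_j[$ for all large $n$. By Fatou's lemma and duality,
\begin{equation}\label{RH}
\|\mu\one_{C_\rho}\|_{m_1',r_1'}\le C\rho^{1/r_1'-\alpha}\int_{C_{2\rho}}\mu,\qquad\rho\le\rho_0,\quad(m_1,r_1)\in\Sigma.
\end{equation}

Step 3. For $z_0\in\R^{d+1}$ put $\mathcal A(z_0)=\int e^{-|z-z_0|}\mu\,dz$ and $\nu=e^{-|z-z_0|}\mu/\mathcal A(z_0)$. Then $\|\nu\|_1=1$, and $\nu$ also satisfies \eqref{RH}. Summing over a cover of bounded overlap gives $\|\nu\|_{m_1',r_1'}\le C(\rho_0,r_1)$. For $m_1'=r_1'=k:=1+\frac ad$, \eqref{RH} reads
$$
\langle\nu^k\rangle_{C_\rho}^{1/k}\le C\langle\nu\rangle_{C_{2\rho}},\qquad\rho\le\rho_0.
$$
We now run Gehring's argument. If $N\ge N_0(\rho_0)$, then almost every point of $\{\nu>N\}$ is the center of a largest cylinder on which $\nu$ has average $N$, and its radius is at most $\rho_0/5$. By Vitali's lemma there are disjoint such cylinders $C^i$ whose fivefold dilates cover $\{\nu>N\}$ up to a null set. So
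$$
\int_{\nu>N}\nu^k\le CN^k\sum_i|C^i|\le2CN^{k-1}\int_{\nu>N/2}\nu.
$$
Multiply by $\epsilon N^{\epsilon-1}$, $0<\epsilon<1$, and integrate over $N_0<N<N_1$:
$$
\int\nu^k\min(\nu,N_1)^\epsilon\le N_0^\epsilon\int\nu^k+C'\epsilon\int\nu^k\min(\nu,N_1)^\epsilon.
$$
Fix $\epsilon$ with $C'\epsilon\le\frac12$. It does not depend on $\rho_0$ or $\kappa$. Letting $N_1\to\infty$ gives $\|\nu\|_{k+\epsilon}\le C(\rho_0)$.

\smallskip

Step 4. The points $(1/m_1',1/r_1')$, $(m_1,r_1)\in\Sigma$, fill an open segment of the line $x+\frac ady=1$. The points $(1,1)$ and $(\frac1{k+\epsilon},\frac1{k+\epsilon})$ lie on opposite sides of this line. So the convex hull of all these points contains a neighbourhood of $(1/m',1/r')$. By H\"older's inequality, $\|\nu\|_{p'm',p'r'}\le C(\rho_0)$ for some $p=p(d,\alpha,m,r)>d+1$. Therefore
$$
\int_{C_1(z_0)}|b|\mu^{p'}\le\|b\one_{C_1(z_0)}\|_{m,r}\,\|\mu\one_{C_1(z_0)}\|^{p'}_{p'm',p'r'}\le C\mathcal A(z_0)^{p'},
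$$
with $C$ independent of $z_0$. Cover $[0,T]\times\R^d$ by unit cylinders centered at lattice points of this strip. The sum of $\mathcal A(z_0)$ over these points is finite, because each $\mu(t)$ has mass one. Hence $X$ is $p$-regular. \hfill\qed

\section{Proof of Theorem \ref{thm4}}

We construct two solutions of the forward equation by convex integration. Moving concentrated building blocks were used for transport equations in \cite{MS,BCD}, and \cite{BCD,LR} pass from such solutions to trajectories. The difficulty here is that the drift must be small at every scale, so it can never dominate the diffusion. Each step therefore removes only a small fraction of the error.

The gain comes from the following observation. In rescaled units, confining a blob that travels at a large speed $U$ adds only $O(U^{-a})$ to the $L^1$ norm of its flux. A drift of size $\varkappa$ along the motion subtracts about $\varkappa$. A related use of the smoothness of the norm appears in Preiss' work on Lipschitz functions \cite{P}.

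In case (i) we may assume that $m>d/a$ and $\eta:=\frac dm+\frac ar-a>0$. Indeed, if $m\le d/a$ then $[b]_{m,r}\le C\|b\|_{d/a,\infty}$, and we can work with any such pair instead. In case (ii) we put $r=\infty$ and $\eta:=\frac{d-1}m-a>0$. In this section $S=\,]0,1[\,\times\R^d$, and $\|\cdot\|_1$ is the norm of $L^1(S)$.

\subsection{The profile}

Let $D$ be the operator with symbol $-i\xi|\xi|^{\alpha-2}$, so that $A=\Div D$. For $\alpha=2$ it is $-\nabla$. For $\alpha<2$,
$$
D\phi(x)=c\int\frac{y}{|y|^{d+\alpha}}\big(\phi(x-y)-\phi(x)\big)dy.
$$
In both cases $D:W^{1,1}(\R^d)\to L^1(\R^d)$ is bounded. With $\phi_\ell:=\ell^{-d}\phi(\cdot/\ell)$ we have $D\phi_\ell=\ell^{-a}(D\phi)_\ell$. The Fourier transform shows that $Dq_1(y)=yq_1(y)/\alpha$. Put $c_1:=\frac12\int_{B_1}q_1$.

\begin{lemma}\label{profile}
There is $C_0=C_0(d,\alpha)\ge2$ with the following property. Let $0<\varkappa\le1$, $U:=C_0\varkappa^{-1/a}$ and $\gamma:=c_1\varkappa/(2U)$. Then there is a probability density $\phi\in C_c^\infty(\R^d)$ such that
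$$
\int_0^1\!\!\int\big|(U-\varkappa\psi(\theta,y))\,e\,\phi(y)-D\phi(y)\big|\,dy\,d\theta\le(1-\gamma)U
$$
for all unit vectors $e$ and all Borel $0\le\psi\le1$ with $\int_0^1\int\psi q_1\,dy\,d\theta\ge c_1$.
\end{lemma}

\begin{proof}
For $u>0$ and $v\in\R^d$ we have $|ue+v|\le u+e\cdot v+\min(2|v|,|v|^2/(2u))$. Take $u=U-\varkappa\psi\ge U/2$ and $v=-y/\alpha$, and integrate against $q_1$. The linear term vanishes. By \eqref{heat}, $\int\min(|y|,|y|^2/U)q_1\le CU^{-a}$. So for $\phi=q_1$ the integral is at most $U-c_1\varkappa+CU^{-a}$. If $C_0$ is large, this is at most $U-\frac34c_1\varkappa$. Now approximate $q_1$ in $W^{1,1}$ by smooth compactly supported probability densities. The error is uniform in $e$ and $\psi$.
\end{proof}

Note that $\gamma=c\varkappa^{\alpha/a}$ with $c=c(d,\alpha)>0$.

\subsection{One step}

Let $v$ be a bounded vector field. A \emph{subsolution} for $v$ is a pair $(\mu,F)$ with the following properties. The function $\mu$ is strictly positive. The difference $\mu-q_{t+1/2}$ is Lipschitz, has compact support in $S$ and has zero spatial mean. Finally, $F\in L^1(S,\R^d)$ and
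$$
\partial_t\mu+A\mu+\Div(v\mu+F)=0\quad\text{in }S.
$$

\begin{lemma}\label{step}
Let $(\mu,F)$ be a subsolution for $v$, and let $0<\varkappa\le1$ and $\epsilon>0$. For all sufficiently small $\rho>0$ there are a vector field $w$ and a subsolution $(\mu',F')$ for $v+w$ such that
\begin{gather}
\|F'\|_1\le(1-\gamma)\|F\|_1+\epsilon,\qquad\|(v+w)\mu'-v\mu\|_1\le C\gamma\|F\|_1+\epsilon,\label{s1}\\
\|\mu'-\mu\|_1\le\epsilon,\qquad\|w\|_1\le\epsilon,\qquad|w|\le\varkappa\rho^{-a},\label{s2}\\
[v+w]_{m,r}\le\max([v]_{m,r},C\varkappa)+\epsilon,\label{s3}
\end{gather}
where $C=C(d,\alpha,m,r)$. In case {\rm(i)}, $w\in C_c^\infty(S)$ and each $w(t,\cdot)$ is supported in a ball of radius $2\rho$. In case {\rm(ii)}, $w=w(x)\in C_c^\infty(\R^d)$.
\end{lemma}

\begin{proof}
Take $U$ and $\phi$ from Lemma \ref{profile}. We choose three parameters in this order: $\epsilon_1$ small, $N$ large, $\rho$ small.

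\smallskip

1.~\emph{Decomposition of $F$.} Let $I$ be a compact interval in $]0,1[$ and let $x\ne y$ be points of $\R^d$. Put $L=|y-x|$, $e=(y-x)/L$, $\ell=\epsilon_1L$ and
$$
\mathcal E(t,\cdot)=\frac{\one_I(t)}{|I|}\,Le\int_0^1\phi_\ell(\cdot-x-\theta Le)\,d\theta.
$$
Then $\|\mathcal E\|_1=L$ and $\Div\mathcal E=|I|^{-1}\one_I\big(\phi_\ell(\cdot-x)-\phi_\ell(\cdot-y)\big)$. As $|I|=L\to0$, the field $\mathcal E/L$ is $e$ times an approximate identity. So $\sup_{\mathcal E}\langle\Psi,\mathcal E/L\rangle=\|\Psi\|_\infty$ for every $\Psi\in L^\infty(S,\R^d)$. By the Hahn--Banach theorem, the closed convex hull of the fields $\mathcal E/L$ is the unit ball of $L^1(S,\R^d)$. Hence there are finitely many such fields $\mathcal E_j$ and numbers $M_j>0$ with
$$
\Big\|F-\sum_jM_j\mathcal E_j\Big\|_1<\epsilon_1,\qquad\sum_jM_jL_j\le\|F\|_1.
$$
After small rotations, no two of the segments $[x_j,y_j]$ are parallel.

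Cut each $I_j$ into $N$ equal intervals and label all the resulting intervals $I_i$. The index $i$ inherits $x_i,y_i,L_i,e_i,\ell_i$ from its $j$. Put $\pi_i=M_j/N$. Then
$$
\sum_i\pi_i\mathcal E_i=\sum_jM_j\mathcal E_j,\qquad\sum_i\pi_iL_i\le\|F\|_1,\qquad\sum_i\pi_i\one_{I_i}=O(1/N).
$$

2.~\emph{The new density.} Choose distinct times $t_i$ in the interiors of the intervals $I_i$, and put $\tau_i=L_i\rho^a/U$. For $t\in I_i$ define a blob $\Phi_i(t)=\phi_{\varrho_i(t)}(\cdot-\xi_i(t))$ with continuous piecewise affine center $\xi_i$ and radius $\varrho_i$. It starts with center $x_i$ and radius $\ell_i$, and is at rest except in three phases:
\begin{itemize}
\item[--] \emph{contraction}: on $[t_i-\rho^\alpha,t_i]$ the radius decreases to $\rho$;
\item[--] \emph{flight}: on $[t_i,t_i+\tau_i]$ the center moves to $y_i$ with velocity $U\rho^{-a}e_i$;
\item[--] \emph{expansion}: during the next $\rho^\alpha$ units of time the radius returns to $\ell_i$.
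\end{itemize}
For small $\rho$ these phases lie inside $I_i$, and the flights are disjoint in time. On $I_i$,
$$
\partial_t\Phi_i+\Div J_i=0,\qquad J_i:=\big(\xi_i'+(x-\xi_i)\varrho_i'/\varrho_i\big)\Phi_i.
$$
Let $\bar\Phi_i$ be affine in $t\in I_i$ and equal to $\Phi_i$ at both endpoints. Then $\partial_t\bar\Phi_i+\Div\mathcal E_i=0$ on $I_i$. Extend $\Phi_i,\bar\Phi_i,J_i$ by zero outside $I_i$, and put
$$
\vartheta=\sum_i\pi_i(\Phi_i-\bar\Phi_i),\qquad\mu'=\mu+\vartheta.
$$
The function $\vartheta$ is Lipschitz, compactly supported in $S$ and of zero spatial mean, and $\|\vartheta\|_1=O(1/N)$. Its negative part is $O(1/N)$ pointwise and is supported in a compact set independent of $N$ and $\rho$. So $\mu'>0$ for large $N$.

\smallskip

3.~\emph{The new drift.} Fix a smooth $\chi$ with $\one_{B_1}\le\chi\le\one_{B_2}$. Take $\zeta,\zeta_j\in C_c^\infty(]0,1[)$ with values in $[0,1]$ and integrals at least $\frac12$. We require $\zeta_j$ to vanish near the finitely many $\theta$ for which $x_j+\theta L_je_j$ lies on another segment. Let $\Pi_j$ be the projection onto $e_j^\perp$. Put
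\begin{align*}
w(t,x)&=\varkappa\rho^{-a}\sum_ie_i\,\zeta\Big(\frac{t-t_i}{\tau_i}\Big)\chi\Big(\frac{x-\xi_i(t)}\rho\Big)&&\text{in case (i)},\\
w(x)&=\varkappa\rho^{-a}\sum_je_j\,\zeta_j\Big(\frac{(x-x_j)\cdot e_j}{L_j}\Big)\chi\Big(\frac{\Pi_j(x-x_j)}\rho\Big)&&\text{in case (ii)}.
\end{align*}
As $\rho\to0$, the supports of the summands stay a fixed positive distance apart. So $|w|\le\varkappa\rho^{-a}$. Also $\|w\|_1=O(\rho^{d-\alpha})\to0$.

For small $\rho$, a blob in flight meets only its own summand. At $t=t_i+\theta\tau_i$ and $x=\xi_i(t)+\rho y$, with $0\le\theta\le1$ and $y$ in the support of $\phi$, we therefore have
\begin{equation}\label{psi}
w=\varkappa\rho^{-a}\psi_i(\theta,y)e_i,\qquad\psi_i=\zeta(\theta)\chi(y)\quad\text{or}\quad\psi_i=\zeta_j(\theta+\rho y\cdot e_j/L_j)\chi(\Pi_jy).
\end{equation}
For small $\rho$, both choices of $\psi_i$ are admissible in Lemma \ref{profile}.

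To prove \eqref{s3}, consider one summand on a cylinder of radius $R\ge\rho$. In case (i) its support spends time at most $CR\rho^a$ in the cylinder, so its norm $\|\cdot\|_{m,r}$ there is at most $C\varkappa\rho^{-a+d/m}(R\rho^a)^{1/r}$. In case (ii) the bound is $C\varkappa\rho^{-a}(\rho^{d-1}R)^{1/m}$. For $R\le\rho$ we use $|w|\le\varkappa\rho^{-a}$. In all cases, the summand contributes at most $C\varkappa\min(1,(\rho/R)^\eta)$ to \eqref{morrey} at radius $R$.

Choose $R_0$, independent of $\rho$, so that a cylinder of radius $R\le R_0$ meets at most one summand, and so that the bounded field $v$ contributes at most $\epsilon$ at these radii. Then $v+w$ contributes at most $C\varkappa+\epsilon$ for $R\le R_0$, and at most $[v]_{m,r}+O(\rho^\eta)$ for $R>R_0$. This proves \eqref{s3}.

\smallskip

4.~\emph{The new error.} By Step 2 and $A=\Div D$, the pair $(\mu',F')$ is a subsolution for $v+w$ if we set
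$$
F'=\Big(F-\sum_i\pi_i\mathcal E_i\Big)-v\vartheta-w\mu+\sum_i\pi_i(D\bar\Phi_i+w\bar\Phi_i)+\sum_i\pi_i(J_i-D\Phi_i-w\Phi_i).
$$
We estimate the terms in $L^1(S)$.
\begin{itemize}
\item[--] The first bracket is less than $\epsilon_1$.
\item[--] During contraction and expansion, the terms $J_i$ give at most $2\sum_i\pi_i\ell_i\int|y|\phi\le2\epsilon_1\|F\|_1\int|y|\phi$. At rest, $J_i=0$.
\item[--] The terms $v\vartheta$ and $D\bar\Phi_i$, and the terms $D\Phi_i$ at rest, give $O(1/N)$ uniformly in $\rho$.
\item[--] The terms $w\mu$ and $w\bar\Phi_i$, and the terms $w\Phi_i$ at rest, give $O(\|w\|_1)$.
\item[--] During contraction and expansion, $D\Phi_i$ and $w\Phi_i$ give $O(\rho^\alpha\rho^{-a})=O(\rho)$.
\end{itemize}
With our order of choices, the total is at most $\epsilon$. Only the flights remain. By \eqref{psi} and Lemma \ref{profile},
$$
\int_{t_i}^{t_i+\tau_i}\!\!\int|J_i-D\Phi_i-w\Phi_i|\le\tau_i\rho^{-a}(1-\gamma)U=(1-\gamma)L_i.
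$$
Summing with weights $\pi_i$ gives the first inequality in \eqref{s1}.

For the second, write $(v+w)\mu'-v\mu=v\vartheta+w\mu+w\vartheta$. The only terms not in the list above are the $w\Phi_i$ during flights. Each has norm at most $\varkappa\rho^{-a}\tau_i=2\gamma L_i/c_1$.
\end{proof}

\subsection{Iteration}

Take a small $\Theta\in C_c^\infty(S,\R^d)$ with $\Div\Theta\not\equiv0$. We start from $v_0=0$ and the two subsolutions
$$
(\mu_0^0,F_0^0)=(q_{t+1/2},0),\qquad(\mu_0^1,F_0^1)=(q_{t+1/2}+\Div\Theta,\,-\partial_t\Theta-D\,\Div\Theta).
$$
Fix a small $\varkappa_0>0$. For $n\ge1$ put $\varkappa_n=\varkappa_0n^{-a/\alpha}$. The corresponding $\gamma_n$ is a constant multiple of $1/n$, while
\begin{equation}\label{sum}
\sum_{n\ge1}\varkappa_n^{d/a}=\varkappa_0^{d/a}\sum_{n\ge1}n^{-d/\alpha}<\infty.
\end{equation}
Take $\epsilon_n>0$ with $\sum\epsilon_n<\min(\varkappa_0,\|\Div\Theta\|_1)$.

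At step $n$, apply Lemma \ref{step} with $\varkappa_n$ and some $\epsilon\le\epsilon_n$ to the subsolution with upper index $\iota\equiv n\pmod2$. Put $v_n=v_{n-1}+w_n$. Replace the other subsolution $(\mu,F)$ by $(\mu,F-w_n\mu)$, which is a subsolution for $v_n$. Its density is bounded, so we can ensure $\|w_n\mu\|_1\le\epsilon_n$. We also take $\rho_n$ so small that $\varkappa_n\rho_n^{-a}$ at least doubles at each step.

Let $\gamma_n^\iota=\gamma_n$ if $n\equiv\iota$, and $\gamma_n^\iota=0$ otherwise. Then
$$
\|F_n^\iota\|_1\le(1-\gamma_n^\iota)\|F_{n-1}^\iota\|_1+\epsilon_n,\qquad\sum_n\gamma_n^\iota=\infty.
$$
Hence $\|F_n^\iota\|_1\to0$ and $\sum_n\gamma_n^\iota\|F_{n-1}^\iota\|_1<\infty$. By \eqref{s1} and \eqref{s2}, the sequences $v_n$, $\mu_n^\iota$ and $v_n\mu_n^\iota$ have summable increments in $L^1(S)$. So they converge in $L^1(S)$ and a.e.\ to limits $v$, $\mu^\iota$ and $v\mu^\iota$.

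The weak formulation passes to the limit, together with its boundary terms at $t=0$ and $t=1$. Thus $\mu^0$ and $\mu^1$ are probability solutions on $[0,1]$ for the drift $-v$, with initial value $q_{1/2}$ and final value $q_{3/2}$. They differ, since $\|\mu^1-\mu^0\|_1\ge\|\Div\Theta\|_1-\sum\epsilon_n>0$. By \eqref{s3} and Fatou's lemma, $[v]_{m,r}\le C\varkappa_0$. We take $\varkappa_0$ so small that Theorem \ref{thm2} applies.

\smallskip

\emph{Case} (i). By the doubling condition, every finite sum of the $|w_n|$ is at most twice the maximum of the corresponding functions $\varkappa_n\rho_n^{-a}\one_{\{w_n\ne0\}}$. Each $w_n(t,\cdot)$ is supported in a ball of radius $2\rho_n$, so
$$
\sup_t\int\Big(\sum_{n\ge n_0}|w_n(t,x)|\Big)^{d/a}dx\le C\sum_{n\ge n_0}\varkappa_n^{d/a}.
$$
By \eqref{sum}, $v\in C(\R,L^{d/a})$ and $\|v\|_{d/a,\infty}\le C\varkappa_0$. Put $b(t,\cdot)=-v(t-1,\cdot)$.

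Given $x$, there is $c\in\,]0,1[$ with $h:=q_1(\cdot-x)-cq_{1/2}\ge0$. This follows from the two-sided bounds for the stable kernel, and from the explicit formula if $\alpha=2$. Let $\mu_{1,y}$ be the marginals of the solution of Theorem \ref{thm2} started at $(1,y)$. Consider the family equal to $q_t(\cdot-x)$ for $t\le1$, equal to
$$
c\,\mu^\iota(t-1)+\int h(y)\mu_{1,y}(t)\,dy\qquad\text{for }1\le t\le2,
$$
and continued by $e^{-(t-2)A}$ for $t\ge2$. By the uniform bound in Theorem \ref{thm2}(i), it is a probability solution with initial law $\delta_x$. The families for $\iota=0$ and $\iota=1$ differ, and Lemma \ref{super} completes the proof.

\smallskip

\emph{Case} (ii). Put $b=-v$ and continue both $\mu^\iota$ for $t\ge1$ by $\int q_{3/2}(y)\mu_{1,y}(t)dy$. Lemma \ref{super} gives two weak solutions with initial density $q_{1/2}$ and different laws. Disintegrate the two laws of $(X,Z)$ with respect to $X_0$. For a.e.\ $x$ we obtain two weak solutions started at $x$, and their laws cannot agree for a.e.\ $x$. \hfill\qed

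\appendix

\section{Superposition principle}

The next lemma is a version, for additive stable noise, of the superposition principle of Ambrosio, Figalli and Trevisan; see \cite{T}.

\begin{lemma}\label{super}
For every probability solution $\mu$ there is a weak solution of \eqref{sde}, with the same initial law, such that $X_t$ has density $\mu(t,\cdot)$ for a.e.\ $t$.
\end{lemma}

\begin{proof}
Take $t_0=0$, and let the subscript $\epsilon$ denote mollification in $x$. Put $b^\epsilon=(b\mu)_\epsilon/(\mu_\epsilon+\epsilon)$. This field lies in $L^1([0,T],C_b^j(\R^d))$ for all $j$ and $T$. Since $A1=0$, the function $\mu_\epsilon+\epsilon$ solves the forward equation with drift $b^\epsilon$.

Let $X^\epsilon$ be the strong solution of the SDE with drift $b^\epsilon$ and initial density $\mu_\epsilon(0)$. Its density is a bounded solution of the same equation with a smaller initial datum. By the maximum principle, it is at most $\mu_\epsilon+\epsilon$. Put $Y_t^\epsilon=\int_0^tb^\epsilon(s,X_s^\epsilon)ds$. For every $c\in C_c(\R^{d+1},\R^d)$,
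\begin{equation}\label{app}
\E\sup_{t\le T}\Big|Y_t^\epsilon-\int_0^tc(s,X_s^\epsilon)ds\Big|\le\int_0^T\!\!\int|(b\mu)_\epsilon-c(\mu_\epsilon+\epsilon)|\ \longrightarrow\ \int_0^T\!\!\int|b-c|\mu\quad(\epsilon\to0).
\end{equation}
The limit can be made arbitrarily small by the choice of $c$, and $\int_0^tc(s,X^\epsilon_s)ds$ is Lipschitz in $t$ uniformly in $\epsilon$. So along any sequence $\epsilon\to0$, the laws of $Y^\epsilon$ are tight in $C([0,\infty[,\R^d)$.

Let $(X_0,Y,Z)$ be a limit in law of $(X_0^\epsilon,Y^\epsilon,Z)$, and put $X=X_0-Y+Z$. The increments of $Z$ after any time $t$ remain independent of the past of $(X_0,Y,Z)$. The occupation measure of $X$ on $[0,T]\times\R^d$ is at most $\mu\,dt\,dx$ and has the same mass, so the two are equal. Passing to the limit in \eqref{app} gives
$$
\E\sup_{t\le T}\Big|Y_t-\int_0^tb(s,X_s)ds\Big|\le2\int_0^T\!\!\int|b-c|\mu.
$$
Since $c$ is arbitrary, $X$ is a weak solution.
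\end{proof}

\end{document}
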